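\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\vt}{\vartheta}
\newcommand{\HH}{\mathbb H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the number of lambda-terms with an arbitrary bound\\ on the unary height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count closed lambda-terms of size $n$ and unary height at most $k$. Their asymptotic number is known for fixed $k$. We give an asymptotic equivalent which holds uniformly for all $k\ge1$, and we also enumerate the terms of unary height exactly $k$ in the whole range $1\le k<n$. The known jumps of the polynomial factor from $n^{-3/2}$ to $n^{-5/4}$ turn out to be the centres of critical windows with an explicit scaling function. We also obtain the asymptotics of the multiplicative constant for fixed $k$ as $k\to\infty$, and a uniform formula for terms whose bindings have bounded unary length.
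\end{abstract}

\section{Introduction}

This paper deals with the enumeration of closed lambda-terms by size and by unary height, which is the maximal number of nested abstractions. The generating function of all closed terms diverges, whereas the generating function $H_{\le k}(z)$ of the terms of unary height at most $k$ consists of $k+1$ nested square roots. Continuing \cite{BGG}, Bodini, Gardy, Gittenberger and Go{\l}\k{e}biewski \cite[Theorem~3]{BGGG} proved the following. Let
\[
u_0=0,\qquad u_{j+1}=u_j^2+j+1,\qquad N_j=u_j^2-u_j+j,
\]
so that $N_1,N_2,N_3,\ldots=1,8,135,\ldots$, and let $\rho_k$ be the radius of convergence of $H_{\le k}$. For every \emph{fixed} $k\ge1$ there is a constant $h_k>0$ such that, as $n\to\infty$,
\begin{equation}\label{fixed}
[z^n]H_{\le k}(z)\sim
\begin{cases}
h_k\,n^{-5/4}\rho_k^{-n}&\text{if $k$ is one of the $N_j$,}\\
h_k\,n^{-3/2}\rho_k^{-n}&\text{otherwise.}
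\end{cases}
\end{equation}
They estimated $h_k$ along the sequence $(N_j)$ and asked for its behaviour for general $k$. Their experiments also suggested that the unary height of a random term is Gaussian, with mean of order $n/\log n$. Such heights are out of reach of \eqref{fixed}.

Gittenberger and Larcher \cite{GL} and Grygiel and Larcher \cite{GrL} later described the shape of random terms under a fixed bound on the height or on the length of the bindings. Estimates for the number of all closed terms are given in \cite{BGGJ} and, for another notion of size, in \cite{David}. Recently Bodini \cite{Bo} determined, up to a bounded factor, the number of terms in which every abstraction binds a variable. We know of no earlier asymptotic equivalent for a bound $k$ growing with $n$.

Our main result, Theorem~\ref{main}, removes the restriction on $k$. Put
\[
E(x)=2^x\sqrt{\Gamma(x)}\,e^{\sqrt x}.
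\]
Then, as $n\to\infty$ and \emph{uniformly for all $k\ge1$},
\begin{equation}\label{intro}
[z^n]H_{\le k}(z)\sim\omega_k\,\Omega(\tau,\vt_k)\,I_n(\rho_k),\qquad
I_n(\rho)=\int_{1/2}^{1/(2\rho)}\frac{(2u)^n}{E(u^2-u+1)}\,\frac{du}{u}.
\end{equation}
Here $\omega_k\to1$, the phase $\vt_k\in[0,1)$ records the position of $k$ between two consecutive $N_j$, and $\tau$ is approximately $\frac n{2k}-\frac12\log(4k)$. The function $\Omega$ is continuous and positive, and it is given by a contour integral. One end of \eqref{intro} is \eqref{fixed}, and the other end counts all closed terms. In between we find a critical window around each $N_j$. In particular, \eqref{fixed} holds uniformly for $k=o(n^{1/3}(\log n)^{-2/3})$, and this range is optimal.

We first count the terms of height exactly $k$, by writing the difference of two consecutive generating functions as a product. This device is classical for the height of trees \cite{FO,FGOR}. Two calculations of \cite{BGGG} are also extended here: running the recurrence for the radicands backwards, done there for $k=N_j$, and the bootstrapping of products of radicals, done there at the singularity.

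The paper is organized as follows. Section~\ref{s:gf} sets up the generating functions and Section~\ref{s:rad} analyses their radicands. Section~\ref{s:psi} studies the function governing the transitions. The main results are in Sections~\ref{s:exact} and~\ref{s:main}, which treat prescribed and bounded unary height. Section~\ref{s:length} makes the comparison with bindings of bounded unary length.

\section{Lambda-terms and their generating functions}\label{s:gf}

A closed lambda-term, up to renaming of variables, is a plane unary-binary tree in which every leaf is bound to one of its unary ancestors. Its \emph{size} is the number of nodes. Its \emph{unary height} is the largest number of unary ancestors of a leaf.

Given $k$ and $0\le\ell\le k$, let $P_\ell(z)$ count the trees of unary height at most $k-\ell$ in which a leaf with $m$ unary ancestors carries one of $\ell+m$ colours. Then $H_{\le k}=P_0$ and, as in \cite{BGGG},
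\begin{equation}\label{system}
P_\ell=\ell z+zP_\ell^2+zP_{\ell+1}\quad(0\le\ell\le k),\qquad P_{k+1}=0 .
\end{equation}
Let $Q_\ell$ be the same series for the bound $k-1$, with $Q_k=0$. The terms of unary height exactly $k$ are counted by
\[
A_k(z)=\sum_n a_{n,k}z^n=P_0-Q_0 .
\]

Throughout, $c$ and $C$ denote positive constants which do not depend on $n$, $k$ or $\vt$. Uniform statements are proved along arbitrary sequences of parameters, passing to subsequences when convenient.

\begin{lemma}\label{l:prod}
We have
\[
A_k(z)=kz^{k+1}\prod_{\ell=0}^k\frac1{1-z(P_\ell+Q_\ell)}=kz^{k+1}\exp\Big(\sum_{m\ge2}b_mz^m\Big),
\]
where $b_2=b_3=k^2$ and $0\le b_m\le C^mk^{1+\lfloor m/2\rfloor}$.
\end{lemma}

\begin{proof}
By \eqref{system}, $(P_\ell-Q_\ell)(1-z(P_\ell+Q_\ell))$ equals $z(P_{\ell+1}-Q_{\ell+1})$ for $\ell<k$ and $kz$ for $\ell=k$. This gives the product. The values of $b_2$ and $b_3$ follow from $[z]P_\ell=\ell$, $[z^2]P_\ell=\ell+1$ for $\ell<k$, and $[z^2]P_k=0$. Finally, $b_m\le\sum_\ell[z^m](1-2zP_\ell)^{-1}$. Each of these coefficients counts the colourings of at most $C^m$ forests, with at most $m/2$ leaves and at most $k$ colours per leaf.
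\end{proof}

\section{Analysis of the radicands}\label{s:rad}

Square roots are principal, and on the negative axis they are limits from above. Let $\HH$ be the closed upper half-plane. Since the root has nonnegative real part,
\begin{equation}\label{basic}
\big|\sqrt{a^2+b}-a\big|\le\min\big(|b|^{1/2},|b|/a\big)\qquad(a\ge0,\ b\in\mathbb C).
\end{equation}

\subsection{The dominant singularity}

For $\vt\in[0,1]$ define nonnegative numbers $v_p=v_p(\vt)$, $p\in\mathbb Z$, by
\[
v_0=0,\qquad v_{p+1}^2=\vt+p+v_p .
\]
Then $v_{-p}(0)=u_p$ and $v_p\le\sqrt p+1$ for $p\ge0$, and $v_p(1)=v_{p+1}(0)$ for all $p$. Moreover $v_{-1}=1-\vt$, $v_{-2}\ge1$, and $v_{-p}\ge3$ with $\log v_{-p}\asymp2^p$ for $p\ge3$. We write $\delta(\vt)=\vt$ if $\vt\le\frac12$ and $\delta(\vt)=\vt-1$ otherwise.

\begin{lemma}\label{l:phase}
Let $k\ge1$ and define $j$ by $N_{j-1}<k\le N_j$. There is a unique $\vt_k\in[0,1)$ such that $U=v_{-j}(\vt_k)$ satisfies
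\[
U^2-U=y_k,\qquad\text{where } y_k=k-j+\vt_k .
\]
We have $\vt_k=0$ if and only if $k=N_j$. As $k\to\infty$,
\[
j=\log_2\log k+O(1),\qquad y_{k+1}-y_k\to1,\qquad
|\delta(\vt_k)|\asymp\min_{m\ge1}\frac{|\log(k/N_m)|}{\log k},
\]
and every point of $[0,1]$ is a limit point of $(\vt_k)$.
\end{lemma}

\begin{proof}
The function $\varphi(\vt)=v_{-j}^2-v_{-j}+j-\vt$ decreases strictly from $N_j$ to $N_{j-1}$, and $\vt_k$ is the solution of $\varphi=k$. The numbers $r_p=-2^{-p}v_{-p}'/v_{-p}$ satisfy $r_2\asymp1$ and
\[
r_{p+1}=\big(r_pv_{-p}^2+2^{-p-1}\big)/v_{-p-1}.
\]
Hence $r_p\asymp1$ for $p\ge2$, and $-\varphi'/\varphi\asymp2^j\asymp\log\varphi$ for large $j$. Integration gives the estimate for $\delta(\vt_k)$. It also shows that $\vt$ changes by $o(1)$ when $\varphi$ changes by $1$.
\end{proof}

With $\vt=\vt_k$ and $K=k+1-j$ we introduce the variables
\[
u=\frac1{2z},\qquad y=u^2-u,\qquad w=y-y_k,\qquad s_p=u-P_{K-p},\qquad t_p=u-Q_{K-p}.
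\]
Note that $y+1=w+\vt+K$. By \eqref{system}, both $(s_p)$ and $(t_p)$ solve the recurrence
\begin{equation}\label{rec}
s_{p+1}=\sqrt{w+\vt+p+s_p},
\end{equation}
with initial values $s_{-j}=u$ and $t_{1-j}=u$. Lemma~\ref{l:prod} becomes
\begin{equation}\label{prod}
A_k=t_K-s_K=k\prod_{p=1-j}^K\frac1{s_p+t_p}.
\end{equation}
We regard these quantities as functions of $w$, with $u=\frac12+\sqrt{(U-\frac12)^2+w}$.

Recall that a Bernstein function is a nonnegative function on $(0,\infty)$ with completely monotone derivative. This class is closed under sums and composition. If $g>0$ belongs to it, then $g^{-1/2}$ is the Laplace transform of a positive measure \cite[Chapters 1 and 3]{SSV}.

\begin{lemma}\label{l:an}
The functions $s_p$ and $t_p$ are analytic for $w\notin(-\infty,0]$ and continuous on $\HH$, and they are Bernstein functions of $w>0$. They satisfy
\begin{equation}\label{dev}
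|s_p-v_p|\le|w|^{1/2}+1,\qquad|t_{p+1}-v_p|\le|w+1|^{1/2}+1,
\end{equation}
and $t_p$ is real on $[-\frac14,0]$. Furthermore, $\rho_k=1/(2U)$.
\end{lemma}

\begin{proof}
The differences $e_p=s_p-v_p$ satisfy
\begin{equation}\label{erec}
e_{-j}=u-U,\qquad e_{p+1}=\sqrt{v_{p+1}^2+w+e_p}-v_{p+1}.
\end{equation}
The differences $t_{p+1}-v_p$ have the same initial value and satisfy the same recurrence with $w+1$ in place of $w$. Thus all radicands have positive imaginary part if $\Im w>0$, and they are positive if $w>0$. Those of $t_p$ stay positive for $w\ge-\frac14$, because $U\ge1$. The Bernstein property follows by induction, and so does \eqref{dev}, using \eqref{basic}.

By Pringsheim's theorem all $P_\ell$ and $Q_\ell$ converge for $|z|<1/(2U)$. For small negative $w$ we have $s_0^2=w+e_{-1}<0$, so $s_K$ is not real. Hence $\rho_k=1/(2U)$.
\end{proof}

\subsection{The inner radicands}

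Let $S_p(w,\vt)$ be the limit, as $m\to\infty$, of the $p$th term of the solution of \eqref{rec} which has the value $v_{-m}$ at index $-m$. Put $T_p(w,\vt)=S_{p-1}(w+1,\vt)$.

\begin{lemma}\label{l:inner}
This limit exists uniformly on compact subsets of $\HH\times[0,1]$, and $S_p(w,1)=S_{p+1}(w,0)$. For fixed $p$ and $k\to\infty$, the differences $s_p(w)-S_p(w,\vt_k)$ and $t_p(w)-T_p(w,\vt_k)$ tend to $0$ locally uniformly in $\HH$.
\end{lemma}

\begin{proof}
For bounded $w$, the solutions of \eqref{rec} to be compared stay in $\HH$ and within bounded distance of $v_p$, as in \eqref{dev}. (For $t$, compare $t_{p+1}(w)$ with $S_p(w+1,\vt_k)$.) Two solutions satisfy $s_{p+1}-\tilde s_{p+1}=(s_p-\tilde s_p)/(s_{p+1}+\tilde s_{p+1})$. So their difference is at least halved in each step with $p\le-p_0$, for a suitable constant $p_0$. The finitely many remaining steps are uniformly continuous. The identity follows from $v_p(1)=v_{p+1}(0)$.
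\end{proof}

We extend $S_p$ and $T_p$ to the lower half-plane by conjugation. They solve \eqref{rec}, satisfy \eqref{dev}, and are analytic off $(-\infty,0]$.

\subsection{The outer radicands}

\begin{lemma}\label{l:outer}
Let $|\arg X|\le5\pi/6$ with $|X|$ large. Let $(x_p)$ and $(\tilde x_p)$ be solutions of $x_{p+1}=\sqrt{X+p+x_p}$ with $x_0,\tilde x_0=O(|X|^{1/2})$. Then, uniformly for $q\ge1$, we have $x_q=\sqrt{X+q}+O(1)$ and
\[
\prod_{p=1}^q(x_p+\tilde x_p)=\frac{E(X+q)}{E(X)}\big(1+O(|X|^{-1/2})\big).
\]
Consequently $E(X+q)(\tilde x_q-x_q)=E(X)(\tilde x_0-x_0)(1+O(|X|^{-1/2}))$.
\end{lemma}

\begin{proof}
Put $Y=X+p$, so that $|Y|\asymp|X|+p$. By induction $x_p=O(|Y|^{1/2})$. Substituting repeatedly into $x_p^2=Y-1+x_{p-1}$ gives
\begin{align*}
x_p&=\sqrt Y+O(1)&&(p\ge1),\\
x_p&=\sqrt Y+\tfrac12+O(|Y|^{-1/2})&&(p\ge2),\\
x_p^2&=Y+\sqrt Y-\tfrac12+O(|Y|^{-1/2})&&(p\ge3).
\end{align*}
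So for $p\ge3$ both $x_p+\tilde x_p$ and $E(Y)/E(Y-1)=2\sqrt{Y-1}\,e^{\sqrt Y-\sqrt{Y-1}}$ are of the form
\[
2\sqrt Y\exp\Big(\frac1{2\sqrt Y}-\frac1{2Y}+O(|Y|^{-3/2})\Big).
\]
For $p=1,2$ their ratio is $1+O(|X|^{-1/2})$. Now multiply, using $\sum_p|Y|^{-3/2}=O(|X|^{-1/2})$.
\end{proof}

Let $\mathcal S$ be the sector $|\arg(w+1)|\le4\pi/5$, and put $F_k(w)=E(y+1)A_k$. By \eqref{dev}, Lemma~\ref{l:outer} applies with $X=w+\vt+m$ whenever $w\in\mathcal S$, $0\le m\le K$ and $|w|+m$ is large. It gives
\begin{equation}\label{Fk}
F_k(w)=E(w+\vt+m)(t_m-s_m)\big(1+O((|w|+m)^{-1/2})\big).
\end{equation}
For the same reason the limit
\[
F(w,\vt)=\lim_{m\to\infty}E(w+\vt+m)\big(T_m(w,\vt)-S_m(w,\vt)\big)
\]
exists and satisfies the analogue of \eqref{Fk}. It is continuous on $(\mathcal S\cap\HH)\times[0,1]$ and analytic in $w$ off the negative axis. Also $F(w,1)=F(w,0)$, and $F(0,\vt)>0$ because $T_0(0,\vt)\ge1$ and $S_0(0,\vt)=0$. By Stirling's formula, $F=O(e^{-|w|/2})$ in vertical strips. Taking $m$ large in \eqref{Fk} and using Lemma~\ref{l:inner}, we obtain
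\begin{equation}\label{conv}
F_k(w)-F(w,\vt_k)\to0\qquad\text{as $k\to\infty$, locally uniformly in }\mathcal S\cap\HH .
\end{equation}

\subsection{Estimates beyond the circle of convergence}

For $u=Re^{i\phi}$ and $0\le\ell\le R^2$, put $a=R-\ell/R$. Then $|u-\ell/u-1|^2=a^2-2a\cos\phi+1+4\ell\sin^2\phi$, and therefore
\begin{equation}\label{circle}
|u^2-u-\ell|^2\ge(R^2-R-\ell)^2+4\ell R^2\sin^2\phi .
\end{equation}
The last term is at least $k^2\phi^2$ if $R^2\ge k$, $\ell\ge k/2$ and $|\phi|\le\pi/4$.

\begin{lemma}\label{l:circle}
Let $k$ be large and $R=\frac12+\sqrt{y_k}$, so that $u=R$ corresponds to $w=-\frac14$. Then $A_k$ is analytic in $\{|u|\ge R\}\setminus[R,U]$. For $u=Re^{i\phi}$,
\[
E(y_k+\tfrac34)\,|A_k|\le
\begin{cases}
Ce^{-ck|\phi|}&\text{if }|\phi|\le\pi/4,\\
Ce^{-\sqrt k}&\text{if }\pi/4\le|\phi|\le\pi .
\end{cases}
\]
\end{lemma}

\begin{proof}
Note that $R=\sqrt k+\frac12+o(1)$.

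\emph{The sector $|\phi|\le\pi/4$.} Analyticity follows from Lemma~\ref{l:an}. On the circle, $w+\frac14=(u-R)(u+R-1)$ has modulus $\asymp k|\phi|$ and argument at most $3\pi/4+o(1)$ in absolute value. So $w\in\mathcal S$. Fix a large $m$. By \eqref{Fk} and \eqref{dev},
\[
|A_k|\le C(1+|w|)^{1/2}\Big|\frac{E(w+\vt+m)}{E(y+1)}\Big|,
\]
and we have
\begin{equation}\label{Equot}
\frac{E(y+1)}{E(w+\vt+m)}=e^{\sqrt{y+1}-\sqrt{w+\vt+m}}\prod_{\ell=0}^{K-m-1}2\sqrt{y-\ell}.
\end{equation}
Compare \eqref{Equot} with its value at $\phi=0$. The exponential changes by a factor $\exp O(\sqrt{1+k|\phi|})$. By \eqref{circle} no factor of the product decreases in modulus. Once $k|\phi|\ge C$, the last $\lfloor k|\phi|/8\rfloor$ factors are at least doubled. This proves the first bound.

\emph{The sector $\pi/4\le|\phi|\le\pi$.} For $u=|u|e^{i\phi}$ with $|u|\ge R$ we continue $P_\ell$ by
\[
P_\ell=u\big(1-\sqrt{1-\zeta_\ell}\big),\qquad\zeta_\ell=(\ell+P_{\ell+1})/u^2 .
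\]
By \eqref{basic}, $|P_\ell|^2\le\ell+|P_{\ell+1}|$, so $|P_\ell|\le\sqrt\ell+2$ by downward induction. We claim that
\[
\Re\zeta_\ell\le(\ell+4)/|u|^2<1 .
\]
If $|\phi|\le3\pi/4$, this follows from $\Re(\ell/u^2)\le0$. If $|\phi|\ge3\pi/4$, it is clear for $\ell=k$; assume it for $\ell+1$. Then $\beta=1/\big(u(1+\sqrt{1-\zeta_{\ell+1}})\big)$ satisfies $\Re\beta\le0$ and $|\beta|\le1/|u|$. Since $P_{\ell+1}=(\ell+1+P_{\ell+2})\beta$, we get $\Re P_{\ell+1}\le2$. Thus
\[
|\ell+P_{\ell+1}|^2\le\ell^2+4\ell+(\sqrt{\ell+1}+2)^2\le(\ell+4)^2,
\]
which proves the claim.

The same argument applies to $Q_\ell$. So the continuation is analytic. As $\Re\sqrt{1-\zeta}\ge\sqrt{1-\Re\zeta}$, formula \eqref{prod} gives $|A_k|\le k\prod_{\ell=0}^k(2\sqrt{R^2-\ell-4})^{-1}$ on the circle. Multiplying by \eqref{Equot} at $u=R$, we obtain
\[
E(y_k+\tfrac34)|A_k|\le e^{O(\sqrt k)}\prod_{\ell=0}^{K-m-1}\Big(1-\frac{R-4}{R^2-\ell-4}\Big)^{1/2}
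\le\exp\big(-\tfrac14\sqrt k\log k+O(\sqrt k)\big).\qedhere
\]
\end{proof}

\section{The transition function}\label{s:psi}

For $\tau\in\mathbb R$ and $\vt\in[0,1]$ define
\[
\Psi(\tau,\vt)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{\tau w}F(w,\vt)\,dw .
\]
This function is continuous, and $\Psi(\tau,1)=\Psi(\tau,0)$. Moving the contour gives
\begin{equation}\label{Psi}
\Psi(\tau,\vt)=-\frac1\pi\int_0^{1/4}e^{-\tau\xi}\,\Im F(-\xi,\vt)\,d\xi
+\frac1{2\pi i}\int_{\Re w=-1/4}e^{\tau w}F(w,\vt)\,dw .
\end{equation}

\subsection{Positivity and the value at zero}

\begin{prop}\label{p:pos}
\begin{itemize}
\item[(i)] $F(w,\vt)\ne0$ for $\Re w>0$, and $\Psi(\tau,\vt)>0$ for all $\tau$ and $\vt$.
\item[(ii)] The value $\Psi_0=\Psi(0,\vt)$ does not depend on $\vt$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $k\to\infty$ with $\vt_k\to\vt$, and put
\[
\Theta_k(w)=\big(kE(y_k+1)\big)^{1/2}(2\sqrt k)^{w/2}\prod_{p=1-j}^K(s_p+t_p)^{-1/2}.
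\]
By Stirling's formula, \eqref{prod} and \eqref{conv}, $\Theta_k^2\to F$ locally uniformly in $\Re w>0$. As $F\not\equiv0$, Hurwitz's theorem shows that $F$ has no zeros there. So $\Theta_k$ tends to a square root $\Theta$ of $F$.

By Lemma~\ref{l:an} the functions $x\mapsto\Theta_k(1+ix)$ are positive definite. Hence so is $\Theta(1+ix)$, which also decays exponentially. Therefore $\psi(\tau)=\frac1{2\pi}\int e^{i\tau x}\Theta(1+ix)\,dx$ is nonnegative, real analytic and not identically zero. It is thus positive almost everywhere, and $e^{-\tau}\Psi(\tau,\vt)=(\psi*\psi)(\tau)>0$.

(ii) For $\Re X>1$, the sequence $S_p(X-\vt,\vt)$ solves a recurrence which does not involve $\vt$. By Lemma~\ref{l:outer},
\[
D(X)=\lim_{m\to\infty}E(X+m)\big(S_m(X-\vt,\vt)-S_m(X-\vt',\vt')\big)
\]
is analytic and decays exponentially in vertical strips. The definition of $T_m$ gives
\[
F(X-\vt,\vt)-F(X-\vt',\vt')=D(X+1)-D(X).
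\]
The integral of the right-hand side over the line $\Re X=2$ vanishes.
\end{proof}

\subsection{Behaviour for large $\tau$}

Define the continuous positive functions
\[
\kappa(\vt)=\lim_{m\to\infty}\frac{E(\vt+m)}{\prod_{p=2}^m2v_p},\qquad
\gamma(\vt)=1+\frac1{2v_{-2}}+\frac1{2v_{-2}\cdot2v_{-3}}+\cdots,
\]
where the limit exists by Lemma~\ref{l:outer}. From $v_p(1)=v_{p+1}(0)$ we get
\[
\kappa(1)=2\kappa(0),\qquad\gamma_0:=\gamma(1)=1+\tfrac12\gamma(0)=1.5868\ldots
\]
For $0<\vt<1$ and $\lambda\in\mathbb R$ put
\[
\eta(\vt)=\frac{\kappa(\vt)}{4\sqrt\pi}\sqrt{\frac{2(1-\vt)+\gamma(\vt)}{2\vt(1-\vt)}},\qquad
\Lambda(\lambda)=\frac1\pi\int_0^\infty e^{-x}\,\Im\sqrt{\lambda+\sqrt{\min(\lambda,0)^2-x}}\;dx .
\]
Then $\Lambda>0$ and $\Lambda(0)=1/(4\Gamma(3/4))$.

\begin{lemma}\label{l:slit}
Let $\Phi=F(\cdot,\vt)$, or let $\Phi=F_k$ and $\vt=\vt_k$ with $k$ large. For $0<\xi\le\frac14$ we have $-\Im\Phi(-\xi)=\kappa^*J$, where
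\[
J=\Im\sqrt{\vt-\xi+\sqrt{-\xi+\sqrt{(1-\vt)^2-g\xi}-(1-\vt)}}\,.
\]
Here $\kappa^*$ and $g$ are positive and bounded. Uniformly in $\vt$, we have $\kappa^*-\kappa(\vt)\to0$ and $g-\gamma(\vt)\to0$ as $\xi\to0$ (and $k\to\infty$, in the second case).
\end{lemma}

\begin{proof}
We treat $F_k$; the proof for $F$ is the same. Let $w=-\xi$. By \eqref{erec} and \eqref{basic}, $-\xi/2\le e_{-p}\le0$ for $p\ge3$, and $-3\xi/2\le e_{-2}\le0$. Write $w+e_{-2}=-g\xi$. Iterating $e_p=(w+e_{p-1})/(s_p+v_p)$ shows that $g-\gamma(\vt)\to0$. Three more steps of \eqref{rec} give $\Im s_1=J$.

For $p\ge1$ the radicand of $s_{p+1}$ has real part at least $\frac34$. So $(\bar s_p)_{p\ge1}$ also solves \eqref{rec}, and $\Im s_{p+1}=\Im s_p/(2\Re s_{p+1})$. Since $t_K$ is real, we obtain $-\Im F_k=\kappa^*J$ with
\[
\kappa^*=E(w+\vt+K)\prod_{p=2}^K(s_p+\bar s_p)^{-1}.
\]
By Lemma~\ref{l:outer}, replacing $K$ by a large fixed $m$ changes this by a factor $1+O(m^{-1/2})$. Lemma~\ref{l:inner} and $S_p(0,\vt)=v_p$ complete the proof.
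\end{proof}

\begin{prop}\label{p:large}
Let $\tau\to\infty$, where $\vt$ may vary with $\tau$.
\begin{itemize}
\item[(i)] If $|\delta(\vt)|\sqrt\tau\to\infty$, then $\Psi(\tau,\vt)\sim\eta(\vt)\,\tau^{-3/2}$.
\item[(ii)] If $\delta(\vt)\sqrt{\tau/\gamma_0}\to\lambda\in\mathbb R$, then $\Psi(\tau,\vt)\sim\kappa(0)\gamma_0^{1/4}\Lambda(\lambda)\,\tau^{-5/4}$.
\end{itemize}
In particular, $c(1+\tau)^{-3/2}\le\Psi(\tau,\vt)\le C$ for all $\tau\ge0$.
\end{prop}

\begin{proof}
The second integral in \eqref{Psi} is $O(e^{-\tau/4})$. In the first one we use Lemma~\ref{l:slit} and substitute $\xi=x/\tau$. Let $s_0$ be the middle root in $J$. By \eqref{basic}, $|s_0|^2\le C\xi/(1-\vt+\sqrt\xi)$. Applying \eqref{basic} once more, we get
\[
J\le C\Big(\frac{\xi}{\vt(1-\vt)+\sqrt\xi}\Big)^{1/2}
\le C(1+\sqrt x)\,\frac{\tau^{-1/2}}{(\vt(1-\vt)+\tau^{-1/2})^{1/2}} .
\]
The last fraction has the same order as the pointwise equivalents of $J$ found below, so dominated convergence applies. Fix $x>0$.

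In case (i), $s_0\sim i\sqrt{\xi(1+\gamma(\vt)/(2-2\vt))}$ and $|s_0|=o(\vt)$. Hence $J\sim|s_0|/(2\sqrt\vt)$, and integration gives $\eta(\vt)\tau^{-3/2}$.

In case (ii) with $\vt\to0$ we have $s_0\sim i\sqrt{\gamma_0\xi}$, and so
\[
J\sim(\gamma_0/\tau)^{1/4}\,\Im\sqrt{\lambda+i\sqrt x}.
\]
In case (ii) with $\vt\to1$ we have $\lambda\le0$ and
\[
J\sim\tfrac12\Im s_0\sim\tfrac12(\gamma_0/\tau)^{1/4}\,\Im\sqrt{\lambda+\sqrt{\lambda^2-x}}.
\]
Here the factor $\frac12$ is compensated by $\kappa(1)=2\kappa(0)$.
\end{proof}

\section{Enumeration of lambda-terms of prescribed unary height}\label{s:exact}

For $y\ge-\frac14$ let
\[
W_n(y)=\frac{(1+\sqrt{1+4y})^n}{E(y+1)},\qquad f=\log W_n,\qquad\tau=\tau(n,k)=f'(y_k).
\]
Thus $A_kz^{-n}=F_k(w)W_n(y_k+w)$ and $W_n(y_k)=\rho_k^{-n}/E(y_k+1)$. The function $f$ is strictly concave, because $(\log\Gamma)''(x)>1/x$. As $k\to\infty$ and $y\to\infty$, uniformly in $n$,
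\begin{equation}\label{tau}
\tau=\frac n{2k}\big(1+O(k^{-1/2})\big)-\frac12\log(4k)+O(k^{-1/2}),\qquad f''(y)\sim-\frac{n+y}{2y^2}.
\end{equation}
We also have $f''(y)=O((n+k)/k^2)$ for complex $y$ with $|y-y_k|\le k/2$. Since $F_k(0)$ is bounded by \eqref{conv}, all $n$ and $k$ satisfy
\begin{equation}\label{crude}
a_{n,k}\le A_k(\rho_k)\rho_k^{-n}\le CW_n(y_k).
\end{equation}

\subsection{Small and typical heights}

\begin{theorem}\label{t:local}
Let $\tau_0\in\mathbb R$. As $k\to\infty$, uniformly for all $n$ with $\tau\ge\tau_0$,
\[
a_{n,k}\sim\frac{W_n(y_k)}{2k}\,\Psi(\tau,\vt_k).
\]
\end{theorem}

\begin{proof}
In Cauchy's formula $a_{n,k}=\frac1{2\pi i}\oint A_k(2u)^n\,du/u$ we shrink the contour to the circle of Lemma~\ref{l:circle} and the two sides of the slit $[R,U]$. Since $dw=(2u-1)\,du$, this gives
\begin{equation}\label{cauchy}
a_{n,k}=-\frac1\pi\int_0^{1/4}W_n(y_k-\xi)\,\Im F_k(-\xi)\,\frac{d\xi}{u(2u-1)}
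+\frac1{2\pi}\int_{-\pi}^{\pi}(2u)^nA_k\,d\phi .
\end{equation}
On the slit $u(2u-1)\sim2k$, and by concavity $W_n(y_k-\xi)\le W_n(y_k)e^{-\tau\xi}$. By \eqref{tau},
\begin{equation}\label{taylor}
W_n(y_k+w)=W_n(y_k)\exp\Big(\tau w+O\Big(|w|^2\,\frac{|\tau|+\log k}k\Big)\Big)\qquad(|w|\le k/2).
\end{equation}

Suppose first that $\tau$ is bounded. In the second integral put $\phi=x/(2k)$. Then $w\to-\frac14+ix$, and Lemma~\ref{l:circle} allows dominated convergence. By \eqref{conv} and \eqref{taylor}, the two integrals in \eqref{cauchy}, multiplied by $2k/W_n(y_k)$, differ by $o(1)$ from the two integrals in \eqref{Psi}. As $\Psi$ is continuous and positive, the assertion follows.

Now let $\tau\to\infty$. By Lemma~\ref{l:circle} the second integral is $O(e^{-\tau/4}W_n(y_k)/k)$, which is negligible by Proposition~\ref{p:large}. In the first integral, the weight $W_n(y_k-\xi)/W_n(y_k)$ is at most $e^{-\tau\xi}$, and it is asymptotic to $e^{-\tau\xi}$ for $\xi=O(1/\tau)$. Lemma~\ref{l:slit} holds for $F_k$ as well as for $F$. So the proof of Proposition~\ref{p:large} yields the same equivalents for $2ka_{n,k}/W_n(y_k)$ as for $\Psi(\tau,\vt_k)$.
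\end{proof}

\subsection{Large heights}

For bounded $k$ we have $a_{n,k}\sim[z^n]H_{\le k}$, since $\rho_k<\rho_{k-1}$. Thus only the case $\tau\to-\infty$ remains. Put $d=n-k-1\ge0$, define $\beta>0$ by $\beta/(1-e^{-\beta})=n/k$, and let
\[
V=2(ke^\beta-n),\qquad M_{n,k}=\min_{w\ge1}W_n(y_k+w)\,E(w+\vt_k)\,\big(t_0(w)-s_0(w)\big).
\]
The functions $s_0$ and $t_0$ contain only $O(\log\log k)$ nested roots.

\begin{theorem}\label{t:high}
Let $k\to\infty$ and $\tau\to-\infty$. If $d\to\infty$, then
\[
a_{n,k}\sim\Big(1+(-1)^d\exp\Big(-\frac{d^{3/2}}{\sqrt2\,k}\Big)\Big)\frac{M_{n,k}}{\sqrt{2\pi V}} .
\]
If $d$ is fixed, then $a_{n,k}\sim k^{d+1}/(d/2)!$ for even $d$, $a_{n,k}\sim k^d/((d-3)/2)!$ for odd $d\ge3$, and $a_{n,k}=0$ for $d=1$.
\end{theorem}

\begin{proof}
For fixed $d$, expand the exponential in Lemma~\ref{l:prod} over the partitions of $d$. The dominant partition consists of parts $2$ and at most one part $3$.

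Let $d\to\infty$. We use the saddle-point method in its probabilistic form (cf.\ \cite[Chapter VIII]{FS}). For $r<\rho_k$ let $\Pi_m$ be independent Poisson variables with means $b_mr^m$, and let $Z=\sum m\Pi_m$. By Lemma~\ref{l:prod},
\[
a_{n,k}=A_k(r)r^{-n}\,\mathbb P(Z=d).
\]
Choose $r$ with $\mathbb EZ=d$. This is possible because $s_0$ has infinite derivative at $\rho_k$. This $r$ minimizes $B=A_k(r)r^{-n}$, which is log-convex in $\log r$.

Regard $B$ as a function of $w$. For fixed $L\ge1$, \eqref{conv} and Proposition~\ref{p:pos} give $B(L+1)/B(L)=O(e^\tau)\to0$. So the saddle point satisfies $w\to\infty$, and the values of $B$ on $[1,L]$ are of larger order than its minimum. By \eqref{Fk}, the function minimized in $M_{n,k}$ is $\asymp B(w)$ for $w\ge1$, and it is $B(w)(1+O(w^{-1/2}))$. Hence $A_k(r)r^{-n}\sim M_{n,k}$, and it remains to estimate $\mathbb P(Z=d)$.

\emph{Case 1: $d=o(k)$.} Here $\beta\sim2d/k$ and $V\sim2d$. From $2k^2r^2\le d$ we get $kr^2\to0$, and then $k^2r^2\sim d/2$ by Lemma~\ref{l:prod}. Write $Z=2\Pi_2+Z'+Z''$, where $Z'$ collects the even $m\ge4$ and $Z''$ the odd $m$. Put
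\[
\nu=\sum_{m\text{ odd}}b_mr^m\sim k^2r^3\sim\frac{(d/2)^{3/2}}k .
\]
Then $\operatorname{Var}Z'=O(k^3r^4)=o(d)$ and $\operatorname{Var}Z''=O(\nu)=o(d)$. The event $Z''\equiv d\pmod 2$ has probability $\frac12(1+(-1)^de^{-2\nu})\ge c\min(1,\nu)$. By Chebyshev's inequality, even conditionally on this event, $Z'+Z''$ is within $o(\sqrt d)$ of its unconditional mean with probability $1-o(1)$. The local limit theorem for $\Pi_2$ now gives
\[
\mathbb P(Z=d)\sim\frac{1+(-1)^de^{-2\nu}}{2\sqrt{\pi d}},
\]
as required.

\emph{Case 2: $d\ge ck$.} Now $w=O(k)$, since $kr^2\to0$ would imply $\mathbb EZ=o(k)$. So $y\asymp k$.

Consider the disc $|w'-w|\le w/2$. There $\Re s_p\ge(v_p^2+w/2)^{1/2}$ by \eqref{erec}, and $s_p+t_p$ varies by $O(\sqrt w)$ by \eqref{dev}. Hence the logarithm of $t_0-s_0=k\prod_{p\le0}(s_p+t_p)^{-1}$ varies by
\[
O\Big(\sum_{p\le0}\frac{\sqrt w}{v_p+\sqrt w}\Big)=O(\log w).
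\]
By \eqref{Fk} with $m=0$ and Stirling's formula, on this disc
\[
\log A_k=\text{const}+\tfrac12\big(w'\log w'-(y_k+w')\log(y_k+w')\big)+O(\sqrt w).
\]
By Cauchy's estimates, the first three derivatives of $\log A_k$ at $w$ are
\[
-\tfrac12\log\frac yw+O(w^{-1/2}),\qquad\frac{y_k}{2wy}+O(w^{-3/2}),\qquad O(w^{-2}).
\]
Since $z\partial_z=-(2y+u)\partial_w$, we deduce
\[
\frac ny=\log\frac yw+o(1),\qquad
\operatorname{Var}Z=(2+o(1))\frac{ky}w-(2+o(1))n,\qquad
\sum_m m^3b_mr^m=O\Big(\frac{k^3}{w^2}\Big).
\]
The first relation says that $\beta'=\log(y/w)\ge c$ satisfies $\beta'/(1-e^{-\beta'})=n/k+o(1)$; here we use $n=O(k\log k)$. The left-hand side has derivative at least $\frac12$, so $\beta'=\beta+o(1)$. As $V\asymp ke^\beta$ for $\beta\ge c$, we obtain $\operatorname{Var}Z\sim V\asymp k^2/w$.

Let $\chi(\phi)=\mathbb Ee^{i\phi(Z-d)}$. Then
\[
\log\chi(\phi)=-\tfrac12\phi^2\operatorname{Var}Z+O(k^3|\phi|^3/w^2).
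\]
So for a small fixed $\varepsilon>0$, the range $|\phi|\le\varepsilon w/k$ contributes $(1+o(1))/\sqrt{2\pi V}$ to $\mathbb P(Z=d)=\frac1{2\pi}\int_{-\pi}^\pi\chi(\phi)\,d\phi$.

For $\varepsilon w/k\le|\phi|\le\pi/4$, write $|\chi|$ as the product of the ratios $(s_p+t_p)(r)/|(s_p+t_p)(re^{i\phi})|$. Each ratio is at most $1$, because the series $1/(s_p+t_p)$ has nonnegative coefficients in $z$. For $1\le p\le k|\phi|/2$ and $\ell=K-p$, Lemma~\ref{l:outer} gives $s_p+t_p\sim2\sqrt{y-\ell}$ at both points. At $z=r$ we have $y-\ell\le w+p=O(k|\phi|)$. By \eqref{circle} these ratios are at most $1-c$. Thus $|\chi|\le Ce^{-ck|\phi|}$, and this range contributes $O(e^{-cw}/k)=o(V^{-1/2})$.

Finally, for $\pi/4\le|\phi|\le\pi$ we have $r\asymp k^{-1/2}$ and therefore
\[
|\chi|\le\exp\big(-k^2r^2(1-\cos2\phi)-k^2r^3(1-\cos3\phi)\big)\le e^{-c\sqrt k}.\qedhere
\]
\end{proof}

\section{Enumeration of lambda-terms with an arbitrary height bound}\label{s:main}

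\subsection{The uniform formula}

Let $\mu_n$ be the point where $W_n$ is maximal, and put $\sigma_n=\mu_n\sqrt{2/n}$. Then $\mu_n\sim n/\log n$. Let $\mathcal N$ be the standard normal distribution function, and define
\[
\Omega(\tau,\vt)=\frac{\tau\,\Psi(\tau,\vt)}{1-e^{-\tau}}\quad(\tau>0),\qquad\Omega(\tau,\vt)=\Psi_0\quad(\tau\le0).
\]

\begin{theorem}\label{main}
There are positive constants $\omega_k$ with $\omega_k\to1$ such that, as $n\to\infty$ and uniformly for all $k\ge1$,
\[
[z^n]H_{\le k}(z)\sim\omega_k\,\Omega(\tau,\vt_k)\,I_n(\rho_k).
\]
More explicitly, put $x=(k-\mu_n)/\sigma_n$.
\begin{itemize}
\item[(i)] If $k\to\infty$ and $x\to-\infty$, then
\[
[z^n]H_{\le k}(z)\sim\frac{\Psi(\tau,\vt_k)}{1-e^{-\tau}}\cdot\frac{\rho_k^{-n}}{2k\,E(y_k+1)} .
\]
\item[(ii)] If $x$ is bounded from below, then $[z^n]H_{\le k}(z)\sim\Psi_0\sqrt{\pi/n}\;W_n(\mu_n)\,\mathcal N(x)$.
\end{itemize}
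\end{theorem}

\begin{proof}
We have $[z^n]H_{\le k}=\sum_{\ell\le k}a_{n,\ell}$ and $I_n(\rho_k)=\int_{-1/4}^{y_k}W_n(y)\,dy/(2y+u)$.

(i) Here $\tau k/\sqrt n\to\infty$. Indeed, \eqref{tau} gives $\tau\ge cn/k$ if $k\le\mu_n/2$, and $\tau\ge c|x|/\sigma_n$ otherwise. Hence $f''=o(\tau^2)$ on $[y_k/2,y_k]$. So the inequality $W_n(y_k-h)\le W_n(y_k)e^{-\tau h}$ is an asymptotic equality for $h=O(1/\tau)$. It follows that
\[
I_n(\rho_k)\sim\frac{W_n(y_k)}{2k\tau}.
\]

By \eqref{crude}, the heights $\ell<k/2$ contribute $O(kW_n(y_k)e^{-\tau k/3})$. This is negligible, since $\tau k\ge\sqrt n$ and $\Psi\ge c(1+\tau)^{-3/2}$. For $\ell=k-m\ge k/2$, Theorem~\ref{t:local} applies, and $y_k-y_{k-m}=m(1+o(1))$ by Lemma~\ref{l:phase}. In particular,
\[
a_{n,k-m}=O\big(W_n(y_k)e^{-\tau m/2}/k\big).
\]
If $\tau\to\infty$, the term $m=0$ therefore dominates. If $\tau$ is bounded, it suffices to consider $m=O(1/\tau)$. For these $m$ we have $\Psi(\tau(n,k-m),\vt_{k-m})\sim\Psi(\tau,\vt_k)$. When $\tau\to0$, this follows from Proposition~\ref{p:pos}(ii). When $\tau$ stays away from $0$, it holds because $m$ is bounded and $\vt_{k-m}-\vt_k\to0$ modulo $1$. Thus $a_{n,k-m}\sim a_{n,k}e^{-\tau m}$, and summation gives (i).

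(ii) For $y\sim\mu_n$ we have $f''(y)\sim-\sigma_n^{-2}$. By concavity and \eqref{crude}, the range $|y-\mu_n|>\sigma_n\log n$ is negligible, both in the integral and in the sum, which has at most $n$ nonzero terms. In the remaining range $f'\to0$, so Theorem~\ref{t:local} gives
\[
a_{n,\ell}\sim\frac{\Psi_0W_n(y_\ell)}{2\mu_n},\qquad y_\ell=\ell+o(\sigma_n).
\]
By Laplace's method, both the sum and $\Psi_0I_n(\rho_k)$ are asymptotic to $\Psi_0W_n(\mu_n)\sqrt{2\pi}\,\sigma_n\mathcal N(x)/(2\mu_n)$. Moreover $\Omega(\tau,\vt_k)\to\Psi_0$.

We have shown that $[z^n]H_{\le k}\sim\Omega(\tau,\vt_k)I_n(\rho_k)$ whenever $n,k\to\infty$. For fixed $k$,
\[
I_n(\rho_k)\sim\frac{\rho_k^{-n}}{nE(y_k+1)},\qquad\tau\sim\frac n{U(2U-1)} .
\]
By Proposition~\ref{p:large}, $\Omega I_n$ is then asymptotic to a constant multiple of the right-hand side of \eqref{fixed}. So the ratio $[z^n]H_{\le k}/(\Omega I_n)$ has a positive limit, which we call $\omega_k$. Letting $k\to\infty$ with $n$ growing sufficiently fast shows that $\omega_k\to1$. Every sequence of pairs $(n,k)$ has a subsequence along which $k$ is constant or tends to infinity. This proves the uniformity.
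\end{proof}

\begin{remark}
Part (ii) contains the case $k\ge n$, where there is no restriction. It also shows that the unary height of a random term is asymptotically normal with parameters $\mu_n$ and $\sigma_n^2\sim2n/\log^2n$. Theorems~\ref{t:local} and~\ref{t:high} give the probability of each individual height up to a factor $1+o(1)$, in both tails.
\end{remark}

\subsection{The multiplicative constant}

The last part of the proof expresses $h_k/\omega_k$ in terms of $\Psi$. Since $\omega_k\to1$ and $U(2U-1)\sim2k$, we obtain the following.

\begin{corollary}\label{c:const}
As $k\to\infty$, the constant in \eqref{fixed} satisfies
\[
h_k\sim\frac{\sqrt{2k}\;\eta(\vt_k)}{E(y_k+1)}\quad(k\ne N_j),\qquad
h_k\sim\frac{\kappa(0)\,(2\gamma_0k)^{1/4}}{4\Gamma(3/4)\,E(y_k+1)}\quad(k=N_j).
\]
\end{corollary}

This explains the irregularity observed numerically in \cite[Section~7]{BGGG}. By Lemma~\ref{l:phase}, $h_kE(y_k+1)$ has order $k\sqrt{\log k}$ for $k=N_j\pm1$, but only order $k^{1/4}$ for $k=N_j$.

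\subsection{The critical windows}

\begin{corollary}\label{c:window}
Let $k\to\infty$ and $(k\log k)/n\to\alpha\in[0,1)$.
\begin{itemize}
\item[(i)] If $\min_m|\log(k/N_m)|$ is of larger order than $\sqrt{k/n}\,\log k$, then
\[
[z^n]H_{\le k}(z)\sim(1-\alpha)^{-3/2}\,h_k\,n^{-3/2}\rho_k^{-n}.
\]
\item[(ii)] If $\delta(\vt_k)\sqrt{\tau/\gamma_0}\to\lambda\in\mathbb R$, then
\[
[z^n]H_{\le k}(z)\sim\frac{\Lambda(\lambda)}{\Lambda(0)}\,(1-\alpha)^{-5/4}\,\frac{\kappa(0)(2\gamma_0k)^{1/4}}{4\Gamma(3/4)E(y_k+1)}\,n^{-5/4}\rho_k^{-n}.
\]
\end{itemize}
Formula \eqref{fixed} holds uniformly for $k=o(n^{1/3}(\log n)^{-2/3})$. It does not hold uniformly for $k\le\varepsilon n^{1/3}(\log n)^{-2/3}$, for any fixed $\varepsilon>0$.
\end{corollary}

\begin{proof}
By \eqref{tau}, $\tau\sim(1-\alpha)n/(2k)\to\infty$. Parts (i) and (ii) follow from Theorem~\ref{main}(i), Proposition~\ref{p:large}, Lemma~\ref{l:phase} and Corollary~\ref{c:const}.

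If $k^3\log^2k=o(n)$, then $\alpha=0$, and either (i) applies or $k=N_j$ and (ii) applies with $\lambda=0$. For the last claim take $k=N_j-1$ and $n\sim Ck^3\log^2k$ with $C$ large. Along a subsequence, (ii) holds with some $\lambda>0$. The ratio of the two sides of \eqref{fixed} then tends to $4\sqrt{\pi\lambda}\,\Lambda(\lambda)$. This is less than $1$, because $\Im\sqrt{\lambda+i\sqrt x}<\sqrt x/(2\sqrt\lambda)$.
\end{proof}

\section{Comparison with bindings of bounded unary length}\label{s:length}

Let $G_{\le k}(z)$ count the closed terms in which every leaf is bound to one of its $k$ nearest unary ancestors. Then $G_{\le k}=P_0$, where the boundary condition in \eqref{system} is replaced by $P_{k+1}=P_k$. For fixed $k$, \cite[Theorem~1]{BGGG} states that $[z^n]G_{\le k}$ is asymptotic to a positive constant times $n^{-3/2}\hat\rho_k^{-n}$, with $\hat\rho_k=1/(1+2\sqrt k)$.

In this section we put
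\[
\hat s_1(w)=\tfrac12+\sqrt w,\qquad\hat s_{p+1}(w)=\sqrt{w-\tfrac14+p+\hat s_p(w)},
\]
\[
\hat F(w)=\lim_{m\to\infty}E(w-\tfrac14+m)\big(\hat s_{m-1}(w+1)-\hat s_m(w)\big).
\]
Define $\hat\Psi(\tau)$ and $\hat\Omega(\tau)$ from $\hat F$ in the same way as $\Psi$ and $\Omega$ were defined from $F$.

\begin{theorem}\label{t:length}
The function $\hat\Psi$ is positive, $\hat\Psi(0)=\Psi_0$, and $\hat\Psi(\tau)\tau^{3/2}$ has a positive limit as $\tau\to\infty$. There are constants $\hat\omega_k\to1$ such that, as $n\to\infty$ and uniformly for all $k\ge1$,
\[
[z^n]G_{\le k}(z)\sim\hat\omega_k\,\hat\Omega\big(f'(k-\tfrac14)\big)\,I_n(\hat\rho_k).
\]
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{s:rad} with $j=0$, $\vt=-\frac14$ and $y_k=k-\frac14$, so that $w=(u-\frac12)^2-k$. Now $Q_k=Q_{k-1}$. We find $s_p=\hat s_p(w)$, $t_p=\hat s_{p-1}(w+1)$ for $p\ge2$, and $t_1=t_2$. Therefore
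\[
G_{\le k}-G_{\le k-1}=t_K-s_K=\frac1{\sqrt w+\sqrt{w+1}}\prod_{p=2}^K\frac1{s_p+t_p}.
\]
All denominators are Bernstein functions, and $s_p,t_p=O(\sqrt{|w|+p})$. These functions do not depend on $k$, so Lemma~\ref{l:inner} is not needed. Relations \eqref{Fk} (for $m\ge1$) and \eqref{conv} hold as before, and so does the proof of Proposition~\ref{p:pos}(i). The proof of part (ii), with $\hat s_m(X+\frac14)$ in place of $S_m(X-\vt',\vt')$, gives $\hat\Psi(0)=\Psi_0$.

In Lemma~\ref{l:circle} only the start of the induction for $|\phi|\ge\pi/4$ changes. In that sector $|u-\frac12|>\sqrt k$ and
\[
P_k=\frac k{(u-\frac12)\big(1+\sqrt{1-k(u-\frac12)^{-2}}\big)} .
\]
This function is analytic, has modulus at most $\sqrt k$, and has nonpositive real part if $|\phi|\ge3\pi/4$. The same is true of $Q_k$. These are the properties which the induction needs, and the first factor of the product is $P_k-Q_k=O(\sqrt k)$.

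Lemma~\ref{l:slit} holds with $J=\Im\hat s_1(-\xi)=\sqrt\xi$. This gives $\hat\Psi(\tau)\sim\hat\kappa\,\tau^{-3/2}/(2\sqrt\pi)$, where $\hat\kappa=\lim E(m-\frac14)/\prod_{p=2}^m2\hat s_p(0)$. The proofs of Theorems~\ref{t:local} and~\ref{main} now apply unchanged, with \cite[Theorem~1]{BGGG} in place of \eqref{fixed}.
\end{proof}

For instance, let $k\to\infty$ while $\tau$ stays in a compact subset of $(0,\infty)$. Then \eqref{taylor} shows that
\[
\frac{[z^n]H_{\le k}(z)}{[z^n]G_{\le k}(z)}\asymp\frac{W_n(y_k)}{W_n(k-\frac14)}\asymp e^{-j\tau}\asymp(\log k)^{-\tau/\log2}.
\]
So in this range the global restriction is stronger than the local one only by a power of $\log k$.

\section{Conclusion and perspectives}

We have determined the asymptotic number of closed lambda-terms for every relation between size and unary height. Up to the typical height, the count is the product of the elementary weight $W_n$ and one function $\Psi$ of two variables. The doubly exponential sequence $(N_j)$ enters through $\vt_k$ and through the shift $k-y_k=j-\vt_k$. Its influence disappears to first order at the typical height, where $\tau=0$.

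We have not given rates of convergence, and we know no closed form for $\Psi_0$. It would also be interesting to follow the profile of the leaves, described for fixed $k$ in \cite{GL}, through the critical windows.

\end{document}
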